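\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\newtheorem*{problem}{Problem}

\newcommand{\R}{\mathcal{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\title{\textbf{Closed sets of ends are retracts}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We show that the space of vertices and ends of any infinite graph retracts onto each of its non-empty closed subsets. Thus continuous maps on closed sets of ends always extend, whatever their range. We deduce Dugundji's extension theorem for graphs with ends, and we determine when a product of two end spaces is an end space.
\end{abstract}

\section{Introduction}

Three topological spaces have grown out of Halin's~\cite{Hal64} definition of the ends of a graph $G$. They are the end space $\Omega(G)$ of Jung~\cite{Jung}, the space $\hat V(G)$ of vertices and ends studied by Polat~\cite{Pol}, and the space $|G|$ of Diestel and K\"uhn~\cite{DK}, which also contains the edges. In general they are neither compact nor metrizable, and much of the work on them asks which theorems about metric spaces survive. Spr\"ussel~\cite{Spr} showed that all three are normal. Kurkofka, Melcher and Pitz~\cite{KMP} proved that end spaces are even ultraparacompact. Kurkofka and Pitz~\cite{KP} represented end spaces by order trees, and Pitz~\cite{Pitz} went on to characterize them topologically.

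Normality says that real-valued continuous maps on closed sets can be extended. By a theorem of Ellis~\cite{Ell}, ultraparacompactness gives the same for maps into complete metric spaces. The strongest statement of this kind would allow an arbitrary range, which amounts to saying that every non-empty closed set is a retract. For metrizable end spaces this is classical~\cite{Eng69}. Compact end spaces are Stone spaces of tree algebras (see~\cite{Pitz}), so for them it follows from Rubin's theorem on subalgebras of interval algebras~\cite{BM},~\cite{Rub}. In this paper we prove it for $\Omega(G)$ and $\hat V(G)$, for every graph $G$. The statement fails for subspaces of end spaces, so it does not follow from hereditary properties such as monotone normality. We use the representation theorem of~\cite{KP} for all the structural work; given that theorem, the proof is short.

As a consequence, $|G|$ satisfies Dugundji's extension theorem~\cite{Dug}, and all its arcs and circles are retracts. We also determine when the product of two end spaces, or of two ray spaces of arbitrary order trees, is again such a space. This problem was raised by Aurichi, Boska, Giacopello and Magalh\~aes J\'unior~\cite{ABGM} and partly solved by Duzi, Fernandes and Magalh\~aes J\'unior~\cite{DFM}. Finally, we answer the metrization problem at the end of~\cite{Spr} for the two Hausdorff topologies considered there.

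\section{Notation, background, and statement of results}
\label{sec:notation}

Our notation follows~\cite{Spr}. An \emph{end} of $G$ is an equivalence class of rays, two rays being equivalent if no finite set of vertices separates them. For a finite set $S$ of vertices and an end $\omega$, let $C(S,\omega)$ be the component of $G-S$ in which the rays of $\omega$ have their tails. Let $\hat C(S,\omega)$ consist of the vertices of this component and all ends $\omega'$ with $C(S,\omega')=C(S,\omega)$. In the space $\hat V(G)=V(G)\cup\Omega(G)$, vertices are isolated and the sets $\hat C(S,\omega)$ form a neighbourhood basis of $\omega$. An \emph{end space} is a space homeomorphic to the closed subspace $\Omega(G)$, for some $G$.

\begin{definition}
A subset $A$ of a space $X$ is a \emph{retract} of $X$ if there is a continuous map $r\colon X\to A$ that fixes every point of $A$.
\end{definition}

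If $r$ is such a \emph{retraction}, then every continuous map $f$ on $A$ has the continuous extension $f\circ r$. Spaces in which all non-empty closed sets are retracts were studied by van Douwen~\cite{vD}, who called them retractifiable. Our main result is

\begin{theorem}
\label{thm:retract}
Let $G$ be a graph. Then every non-empty closed subset of $\hat V(G)$ is a retract of $\hat V(G)$. In particular, every non-empty closed set of ends is a retract of $\Omega(G)$.
\end{theorem}

We will prove Theorem~\ref{thm:retract} in Section~\ref{sec:proof}, treat products in Section~\ref{sec:products}, and turn to $|G|$ in Section~\ref{sec:edges}.

An \emph{order tree} is a partially ordered set $T$ with a least element, its \emph{root}, in which the nodes below any given node $t$ are well-ordered. Their order type is the \emph{height} of $t$. The tree is \emph{special} if it is a countable union of antichains. A \emph{high-ray} of $T$ is a non-empty down-closed chain without a greatest element. A node $s$ is a \emph{top} of a high-ray $x$ if $x=\{t\mid t<s\}$.

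The \emph{ray space} $\R(T)$ is the set of high-rays, with the topology it inherits from $2^T$. This topology is generated by the sets $[t]:=\{x\in\R(T)\mid t\in x\}$ and their complements. Any space homeomorphic to some $\R(T)$ will be called a ray space.

\begin{theorem}[Kurkofka and Pitz~{\cite[Theorem~1]{KP}}]
\label{thm:KP}
A space is an end space if and only if it is homeomorphic to the ray space of a special order tree.
\end{theorem}

For $t\in T$ and a finite set $F\subset T$, put $[t,F]:=[t]\setminus\bigcup_{s\in F}[s]$. The following lemma is standard.

\begin{lemma}
\label{lem:basis}
The sets $[t,F]$, where $t\in x$ and $F$ is a finite set of tops of $x$, form a neighbourhood basis of $x\in\R(T)$.
\end{lemma}

\begin{proof}
These sets are open and closed under finite intersections, and they include all $[t]$ with $t\in x$. So it suffices to find one that avoids a given set $[s]$ with $s\notin x$. If $s$ lies above all of $x$, then $[s]\subset[s']$ for a top $s'$ of $x$. If not, some $t\in x$ is incomparable with $s$, and $[t]\cap[s]=\emptyset$.
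\end{proof}

We call these the \emph{basic} neighbourhoods of $x$. We shall often use that a high-ray containing a top $s$ of $x$ consists of $x$ and nodes $u\ge s$.

Our second result shows that the conclusion of Theorem~\ref{thm:retract} passes to products only in the obvious cases.

\begin{theorem}
\label{thm:product}
The following are equivalent for non-empty ray spaces $X$ and $Y$:
\begin{enumerate}
\item[\textup{(i)}] $X\times Y$ is a ray space;
\item[\textup{(ii)}] one of $X,Y$ is discrete, or both are metrizable.
\end{enumerate}
If $X$ and $Y$ are end spaces, these are also equivalent to each of the following:
\begin{enumerate}
\item[\textup{(iii)}] $X\times Y$ is an end space;
\item[\textup{(iv)}] every non-empty closed subset of $X\times Y$ is a retract;
\item[\textup{(v)}] every subspace of $X\times Y$ is normal.
\end{enumerate}
\end{theorem}

It was shown in~\cite{DFM} that (i) fails if $Y$ is not discrete and $X$ is the ray space of a pruned tree in which some high-ray is uncountable or has uncountably many tops. Question~6.12 of that paper asks whether (i) holds when neither tree has such a high-ray. The example at the end of Section~\ref{sec:proof}, together with Theorem~\ref{thm:product}, shows that it need not.

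\section{Proof of the retraction theorem}
\label{sec:proof}

Theorem~\ref{thm:retract} will follow easily from

\begin{lemma}
\label{lem:retract}
Let $T$ be an order tree. Then every non-empty closed set $A\subset\R(T)$ is a retract of $\R(T)$.
\end{lemma}

\begin{proof}
If all nodes of $T$ have finite height, there is a familiar construction: send $x$ to any element of $A$ that agrees with $x$ for as long as possible. For taller trees an arbitrary choice can fail in two ways. High-rays that branch off some $x\in A$ later and later converge to $x$, but they might all be sent above the same top of $x$. Also, high-rays that branch off some $x\notin A$ might be sent alternately above two different tops of $x$. We avoid the first problem by preferring short high-rays, and the second by making all choices from one list.

Fix a well-ordering $\prec$ of $\R(T)$ such that
\begin{equation}
\label{eq:order}
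x\prec y\quad\text{whenever $x$ has smaller order type than $y$.}
\end{equation}
In particular, $x\subsetneq y$ implies $x\prec y$. Let $T_A:=\bigcup A$. This is a down-closed subset of $T$ that contains the root. For $x\in\R(T)$ put
\[
p(x):=x\cap T_A\qquad\text{and}\qquad A(x):=\{a\in A\mid p(x)\subset a\}.
\]

Let us show that $A(x)\ne\emptyset$. This is clear if $p(x)$ has a greatest element or lies in $A$. Otherwise $p(x)$ is a high-ray outside the closed set $A$, so it has a basic neighbourhood $[t,F]$ that avoids $A$. As $t\in T_A$, some $a\in A$ contains $t$. Then $a$ contains one of the tops in $F$, and hence all of $p(x)$.

We may thus define $r(x)$ as the $\prec$-least element of $A(x)$. If $x\in A$, then $p(x)=x$, and $r(x)=x$ by~\eqref{eq:order}. It remains to prove that $r$ is continuous at every point $x$.

Suppose first that $x\not\subset T_A$, and pick $t\in x\setminus T_A$. Every $y\in[t]$ satisfies $p(y)=p(x)$. So $r$ is constant on the neighbourhood $[t]$ of $x$.

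Suppose next that $x\subset T_A$ but $x\notin A$. Let $[t,F]$ be a basic neighbourhood of $x$ that avoids $A$. Every element of $A\cap[t]$ meets $F$, so $A\cap[t]=A(x)$. Let $y\in[t,F]$; we claim that $p(y)\subset x$. If not, pick $u\in p(y)\setminus x$ and some $a\in A$ that contains $u$. As $t<u$, we have $a\in[t]$, so $a$ contains some $s\in F$. Since $u\in a\setminus x$, this gives $s\le u$ and hence $s\in y$, a contradiction. Thus $t\in p(y)\subset x$, and therefore
\[
A(x)\subset A(y)\subset A\cap[t]=A(x).
\]
So $r$ is constant on $[t,F]$.

Finally, suppose that $x\in A$. We show that $r$ maps every basic neighbourhood $[t,F]$ of $x$ into itself. Let $y\in[t,F]$. Then $t\in p(y)\subset r(y)$. Assume that $r(y)$ contains some $s\in F$. As $p(y)$ is a down-closed subset of $r(y)$ that avoids $s$, we have $p(y)\subset x$, and so $x\in A(y)$. But $x\subsetneq r(y)$, so $x\prec r(y)$, contrary to the choice of $r(y)$.
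\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:retract}]
Let $G^+$ be obtained from $G$ by adding, for every vertex $v$, a ray $R_v$ that starts in $v$ and otherwise consists of new vertices. The ends of $G^+$ are those of $G$, together with one isolated end for each $R_v$. Let us identify the latter with $v$.

For a finite set $S\subset V(G)$ and $\omega\in\Omega(G)$, the ends of $G^+$ in the component of $G^+-S$ containing $\omega$ are precisely the elements of $\hat C(S,\omega)$. Given a finite set $S^+\subset V(G^+)$, this component avoids $S^+$ as soon as $S$ contains every $v$ for which $R_v$ meets $S^+$. Hence $\hat V(G)$ is homeomorphic to $\Omega(G^+)$, and the first assertion follows from Theorem~\ref{thm:KP} and Lemma~\ref{lem:retract}. The second follows by restriction.
\end{proof}

Theorem~\ref{thm:retract} does not extend to subspaces. Put a chain of order type $\N$ on top of every branch of the infinite binary tree. The resulting tree has countably many levels, so it is special. Its ray space $D$, the Alexandroff duplicate of the Cantor set, consists of the branches $x\in2^\N$ and their extensions $x^+$. The points $x^+$ are isolated, and if $x_n\to x$ in $2^\N$ with $x_n\ne x$, then $x_n^+\to x$.

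Let $Q\subset2^\N$ be countable and dense, and let $M:=Q\cup\{x^+\mid x\notin Q\}$. This is a version of the Michael line; compare~\cite{HL}. The set $Q$ is closed in $M$. Suppose that $r\colon M\to Q$ is a retraction. By Baire's theorem there is a $q\in Q$ for which $\{x\notin Q\mid r(x^+)=q\}$ is dense in some non-empty open subset of $2^\N$. Then $r(q')=q$ for all $q'\in Q$ in that open set, a contradiction.

The points $x^+$ form an uncountable open set whose closed subsets in $D$ are all finite. So this set is not an $F_\sigma$, and $D$ is not metrizable. By Theorem~\ref{thm:product}, then, $D\times D$ is not a ray space, although every high-ray of our tree is countable and has at most one top.

\section{Products}
\label{sec:products}

The main step towards Theorem~\ref{thm:product} is a metrization lemma.

\begin{lemma}
\label{lem:metric}
Let $X=\R(T)$ be non-empty, and assume that every open subset of $X$ is an $F_\sigma$. If $T$ is special, or if the diagonal is a $G_\delta$ in $X\times X$, then the topology of $X$ is induced by a complete ultrametric.
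\end{lemma}

\begin{proof}
Deleting all nodes $t$ with $[t]=\emptyset$ does not change $X$, so we assume that there are none. Let $\prec$ be as in~\eqref{eq:order}. For every node $t$ let $a_t$ be the first element of $[t]$, and let $b_t$ be the second if there is one.

We first show that $T$ is special in either case. Let the diagonal be the intersection of open sets $W_0,W_1,\dots$. For $j\in\N$, let $L_j$ be the set of nodes whose height has the form $\lambda+j$, with $\lambda$ zero or a limit. If $t<t'$ both lie in $L_j$, then some high-ray contains $t$ and lies entirely below $t'$. Hence the nodes $t\in L_j$ with $|[t]|=1$ form an antichain. Every other node of $L_j$ lies in one of the sets
\[
L_{j,n}:=\{t\in L_j\mid |[t]|\ge2\text{ and }(a_t,b_t)\notin W_n\}.
\]
Suppose that $L_{j,n}$ contains nodes $t_0<t_1<\dots$, and let $y$ be their down-closure. Each $[t_i]$ contains infinitely many proper initial segments of $y$. So $a_{t_i}$ and $b_{t_i}$ have smaller order type than $y$, and contain no top of $y$. By Lemma~\ref{lem:basis} we obtain $(a_{t_i},b_{t_i})\to(y,y)\in W_n$, a contradiction. Thus all chains in $L_{j,n}$ are finite. Sorting its nodes by their number of predecessors in $L_{j,n}$ splits it into countably many antichains.

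So $T$ is a union of antichains $U_0,U_1,\dots$. Write the open set $O_n:=\bigcup_{t\in U_n}[t]$ as a union of closed sets $Z_{n,k}$, $k\in\N$, and put
\[
U_{n,k}:=\{t\in U_n\mid a_t\in Z_{n,k}\}\qquad\text{and}\qquad O_{n,k}:=\bigcup_{t\in U_{n,k}}[t].
\]
We claim that $O_{n,k}$ is closed. Let $y\notin O_{n,k}$. If $y$ contains some $t\in U_n$, then $[t]$ is a neighbourhood of $y$ that avoids $O_{n,k}$. Otherwise $y$ has a basic neighbourhood $[s,F]$ that avoids $Z_{n,k}$. Suppose that some $z\in[s,F]$ contains a node $t\in U_{n,k}$. As $t\notin y$, we have $s<t$, so $a_t\in[s]$. Since $a_t\in Z_{n,k}$, it contains some $u\in F$. Using $t\notin y$ again, we get $u\le t$ and hence $u\in z$, a contradiction. This proves the claim.

Let $\mathcal P_{n,k}$ consist of $X\setminus O_{n,k}$ and the sets $[s]$, where $s$ is an immediate successor of a node in $U_{n,k}$. This is a partition of $X$ into open sets, one of them possibly empty. Enumerate these partitions, and let $d(x,y):=2^{-m}$ if the $m$th is the first that separates $x$ from $y$. Every set $[t]$ is a union of classes of one of the partitions. Hence $d$ is an ultrametric that induces the topology of $X$.

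A Cauchy sequence eventually stays in one class of each partition. For every node $t$, therefore, it either eventually avoids $[t]$ or eventually stays in $[s]$ for one immediate successor $s$ of $t$. So it converges in $2^T$, and its limit is a high-ray.
\end{proof}

We need two classical facts about products of $T_1$-spaces $X,Y$, where $Y$ contains a non-trivial convergent sequence. The first is due to Kat\v etov~\cite{Kat}: if every subspace of $X\times Y$ is normal, then every open subset of $X$ is an $F_\sigma$. The second is due to Heath, Lutzer and Zenor~\cite{HLZ}: if $X\times Y$ is monotonically normal, then $X$ is stratifiable. All we use about stratifiable spaces is that their open sets are $F_\sigma$ and their diagonals are $G_\delta$. A $T_1$-space is \emph{monotonically normal} if one can assign to every point $x$ and open set $U\ni x$ an open set $N(x,U)\ni x$, in such a way that $N(x,U)\cap N(y,U')\ne\emptyset$ implies $y\in U$ or $x\in U'$. See~\cite{Gru} for these notions.

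The next lemma collects two known properties of ray spaces.

\begin{lemma}
\label{lem:mn}
Every ray space is monotonically normal. Unless it is discrete, it contains a non-trivial convergent sequence.
\end{lemma}

\begin{proof}
Let $N(x,U)$ be any basic neighbourhood of $x$ inside $U$. Suppose that $z$ lies in basic neighbourhoods $[t,F]$ of $x$ and $[t',F']$ of $y$, where $t\le t'$ say. If $y\notin[t,F]$, then $y$ contains some $s\in F$. As $t'\in z$ but $s\notin z$, we have $t'<s$. So $t'\in x\subset y$, and $x\in[t',F']$.

Now let $x$ be a point that is not isolated, and let $F$ be the set of its tops $s$ with $[s]\ne\emptyset$. If $F$ is infinite, then high-rays through distinct elements of $F$ converge to $x$. If $F$ is finite, then for every $t\in x$ there is a point $y\ne x$ in $[t,F]$, and this $y$ does not contain $x$. We can thus choose $t_0<t_1<\dots$ in $x$ and points $y_i\in[t_i]\setminus[t_{i+1}]$. These converge to the down-closure of the $t_i$.
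\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Assume (i), and that neither factor is discrete. By Lemma~\ref{lem:mn} and the theorem of Heath, Lutzer and Zenor, both factors are stratifiable. Lemma~\ref{lem:metric} now gives (ii).

Assume (ii). If $Y$ is discrete and $X=\R(T)$, then $X\times Y$ is the ray space of the tree formed by $|Y|$ copies of $T$ above a new root. This tree is special if $T$ is. If $X$ and $Y$ are metrizable, then by Lemma~\ref{lem:metric} their product carries a complete ultrametric bounded by $1$. It is then the ray space of the special tree whose $n$th level consists of its closed balls of radius $2^{-n}$. So (i) holds, and for end spaces (iii) holds by Theorem~\ref{thm:KP}.

By Theorem~\ref{thm:retract}, (iii) implies (iv). The implication from (iv) to (v) is an observation of van Douwen~\cite{vD}. Indeed, let $P$ and $Q$ be non-empty sets, neither of which meets the closure of the other. If $r$ is a retraction onto $\overline P\cup\overline Q$, then $r^{-1}(\overline P\setminus\overline Q)$ and $r^{-1}(\overline Q\setminus\overline P)$ are disjoint open sets containing $P$ and $Q$, respectively.

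Finally, let $X$ and $Y$ be non-discrete end spaces that satisfy (v). By Lemma~\ref{lem:mn} and Kat\v etov's theorem, their open sets are $F_\sigma$. So they are metrizable by Theorem~\ref{thm:KP} and Lemma~\ref{lem:metric}.
\end{proof}

\section{Topologies including edges}
\label{sec:edges}

The space $|G|$ is obtained from $\hat V(G)$ by inserting every edge as an interval of length $1$. We write $d$ for distance along an edge. The topology \textsc{MTop} has the following basic neighbourhoods, where $0<\eps\le1$. For an inner point of an edge, they are the open $\eps$-balls around it that lie in the interior of that edge. For a vertex $u$, they consist of all points at distance less than $\eps$ from $u$ on the edges at $u$, together with $u$. For an end $\omega$, they are the sets $\hat C_\eps(S,\omega)$ made up of $\hat C(S,\omega)$, all edges of $C(S,\omega)$, and the points at distance less than $\eps$ from $C(S,\omega)$ on the edges to $S$. The topology \textsc{Top} is defined in the same way, except that $\eps$ may vary from edge to edge. Both topologies are Hausdorff and have $\hat V(G)$ as a closed subspace.

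Of course, $|G|$ does not in general retract onto all its closed subsets. But Theorem~\ref{thm:retract} reduces extension problems on $|G|$ to the filling of gaps in edges, and this gives two extension theorems that are familiar from metric spaces.

\begin{theorem}
\label{thm:extension}
Let $G$ be a graph, let $|G|$ carry \textsc{MTop} or \textsc{Top}, and let $A\subset|G|$ be closed and non-empty.
\begin{enumerate}
\item[\textup{(i)}] If $Y$ is a locally convex vector space, then every continuous map $f\colon A\to Y$ has a continuous extension $\bar f$ to $|G|$ with values in the convex hull of $f(A)$. The extensions can be chosen to depend linearly on $f$.
\item[\textup{(ii)}] If $Y$ is a connected and locally path-connected metric space, then every continuous map $f\colon A\to Y$ extends continuously to $|G|$.
\end{enumerate}
\end{theorem}

\begin{proof}
For all $q,q'\in Y$ choose a path $\gamma_{q,q'}$ from $q$ to $q'$, as follows. In (i), take the straight segment with its affine parametrization. In (ii), take the constant path if $q=q'$, and otherwise a path whose diameter is at most twice the infimum of the diameters of all such paths. In both cases,
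\begin{equation}
\label{eq:small}
\begin{minipage}[c]{0.85\textwidth}\em
every neighbourhood $W$ of a point of $Y$ contains a neighbourhood $W'$ of that point such that $\gamma_{q,q'}$ runs in $W$ for all $q,q'\in W'$.
\end{minipage}
\end{equation}

The closed set $B:=A\cup\hat V(G)$ has a retraction $r$ onto $A$. Indeed, if $A$ meets $\hat V(G)$, we paste the identity on $A$ to a retraction of $\hat V(G)$ onto $A\cap\hat V(G)$, which exists by Theorem~\ref{thm:retract}. If not, we send all of $\hat V(G)$ to one point of $A$. Put $\bar f:=f\circ r$ on $B$.

Every component of $|G|\setminus B$ is an open interval $(x,y)$ in an edge, with $x,y\in B$. Let $\bar f$ take the value $\bar f(x)$ on the third of this interval next to $x$, and the value $\bar f(y)$ on the third next to $y$. On the middle third let it follow $\gamma_{\bar f(x),\bar f(y)}$. In (i), the map $\bar f$ depends linearly on $f$ and has the required range. It remains to check continuity at the points $b\in B$.

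Let $W$ be a neighbourhood of $\bar f(b)$, and take $W'$ as in~\eqref{eq:small}. Choose a basic neighbourhood $N$ of $b$ with $\bar f(N\cap B)\subset W'$, and obtain $N'$ from $N$ by dividing every $\eps$ by $3$. We show that $\bar f(z)\in W$ for all $z\in N'$. We may assume that $z$ lies in a component $(x,y)$ of $|G|\setminus B$, on an edge $e$ say. If $x,y\in N$, we are done by~\eqref{eq:small}.

Otherwise $e\not\subset N$. Then there are a point $c\in B$ on $e$ and an $\eps$ such that $d(c,z)<\eps/3$ and $N$ contains all points of $e$ at distance less than $\eps$ from $c$. (If $b$ is an end, $c$ is the endvertex of $e$ in $N$; otherwise $c=b$.) One of $x,y$, say $x$, equals $c$ or lies between $c$ and $z$. So $x\in N$ and $y\notin N$. Thus
\[
d(c,x)+d(x,y)\ge\eps>3\,d(c,z)\ge d(c,x)+3\,d(x,z).
\]
Hence $z$ lies in the third next to $x$, and $\bar f(z)=\bar f(x)\in W$.
\end{proof}

Applying (ii) to the identity on $A$, we obtain

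\begin{corollary}
\label{cor:circle}
Every non-empty closed subspace of $|G|$ that is metrizable, connected and locally path-connected is a retract of $|G|$. In particular, every arc and every circle in $|G|$ is a retract.\qed
\end{corollary}

Metrizability cannot be dropped here. Let $G$ be obtained from $K_{\aleph_0,\aleph_1}$ by adding a perfect matching on the uncountable side, and let $\omega$ be its unique end. Deleting the interiors of the matching edges from $|G|$ leaves a closed, connected and locally path-connected subspace $A$. Every topological path in $A$ between two vertices of the uncountable side meets the countable side. So a retraction onto $A$ would send points from infinitely many matching edges to the same vertex. As these points accumulate at $\omega$, it could not fix $\omega$.

We close with the quotient of $|G|$ considered in~\cite{DK} and~\cite{Spr}. A vertex $v$ \emph{dominates} an end $\omega$ if $v\in C(S,\omega)$ for every finite set $S$ of vertices not containing $v$. Write $\Omega_v$ for the set of ends that $v$ dominates, and assume that
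\begin{equation}
\label{eq:star}\tag{$*$}
\text{\em the sets $\Omega_v$ are pairwise disjoint.}
\end{equation}
Let $\tilde G$ be the space obtained from $|G|$ by collapsing each set $F_v:=\{v\}\cup\Omega_v$ to a point, and let $\sigma$ be the quotient map. Spr\"ussel~\cite{Spr} proved that $\tilde G$ is normal and asked whether it is metrizable. (The result of Vella and Richter quoted there, by which $\tilde G$ is a Peano space for certain $2$-connected graphs, needs a coarser topology than ours.) The answer follows from his argument and the Hanai--Morita--Stone theorem~\cite[4.4.17]{Eng}. That theorem says that the image of a metrizable space under a closed continuous map is metrizable if and only if all fibres have compact boundary.

\begin{theorem}
Let $G$ satisfy~\eqref{eq:star}. If $|G|$ carries \textsc{MTop}, then $\tilde G$ is metrizable if and only if every set $\Omega_v$ is compact. If $|G|$ carries \textsc{Top}, then $\tilde G$ is metrizable if and only if $G$ is locally finite.
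\end{theorem}

\begin{proof}
Consider \textsc{MTop} first. By~\eqref{eq:star}, $G$ contains no subdivided infinite complete graph. So its components have normal spanning trees~\cite{Hal78}, and $|G|$ is metrizable~\cite[Theorem~3.1]{Die}.

Following~\cite{Spr}, we check that $\sigma$ is closed. If $v\notin S$, then each set $\hat C(S,\omega)$ either contains $F_v$ or avoids it. In particular, $F_v$ is closed. Now let $X\subset|G|$ be closed, and let $x\notin X':=\sigma^{-1}(\sigma(X))$. If $x$ is not an end, its small neighbourhoods avoid both $X$ and $\hat V(G)\setminus\{x\}$, and hence $X'$. If $x$ is an end, choose a set $\hat C_\eps(S,x)$ that avoids $X$. Its points in $X'$ all lie in sets $F_v\subset X'$ with $v\in S$. Deleting these finitely many closed sets leaves a neighbourhood of $x$ that avoids $X'$.

So $\sigma$ is closed. A fibre $F_v$ with more than one point has empty interior, and thus equals its boundary. It is compact if and only if $\Omega_v$ is. This proves the first assertion.

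If $G$ is locally finite, then no end is dominated and \textsc{Top} agrees with \textsc{MTop}, so $\tilde G$ is metrizable. Suppose instead that $e_0,e_1,\dots$ are distinct edges at a vertex $v$. Given neighbourhoods $U_0,U_1,\dots$ of $\sigma(v)$, pick an inner point $z_n\in U_n$ of each $e_n$. In \textsc{Top}, the points $z_n$ form a closed set. Its complement in $\tilde G$ is a neighbourhood of $\sigma(v)$ that contains no $U_n$. So $\tilde G$ is not first countable.
\end{proof}

For example, $\tilde G$ is metrizable in neither topology if $G$ consists of infinitely many disjoint rays and one further vertex adjacent to all their vertices.

Since Theorem~\ref{thm:KP} only provides a homeomorphism, our proof does not say how the retractions in Theorem~\ref{thm:retract} interact with the finite separators of $G$. One might hope that they can be made uniformly continuous, in the following sense.

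\begin{problem}
Can the retraction $r$ in Theorem~\ref{thm:retract} be chosen so that for every finite $S\subset V(G)$ there is a finite $S'\subset V(G)$ which separates $x$ from $y$ whenever $r(x)\ne r(y)$ and $S$ separates $r(x)$ from $r(y)$?
\end{problem}

\end{document}
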